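# A Short Proof of the Width Bounds for Pure Nash Equilibria in Graphical Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lampis and Lu [ESA 2026] showed that the existence of a pure Nash equilibrium in a graphical game with at most $\alpha$ strategies per player and maximum out-degree $\Delta$ can be decided with parameter dependence $\alpha^{\lfloor 2\Delta/3+1\rfloor \mathrm{tw}}$, $\alpha^{\lfloor \Delta/2+1\rfloor \mathrm{pw}}$ or $\alpha^{\mathrm{ctw}}$. These algorithms rest on three bounds on the width of a directed analogue of the graph square.

We give a short, self-contained proof of the bounds and the algorithms, with no loss in any constant. One construction, adapted from the work of Harvey and Wood on line graphs, serves all three parameters: place the vertices on a tree, draw each arc as a path, and put the head of the arc in every bag along that path. Every placement gives a valid decomposition, and a single count gives both the treewidth and the pathwidth bound.

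## 1 Introduction

In a graphical game [6] the players are the vertices of a digraph $G$, and the payoff of a player depends only on her own strategy and those of her out-neighbors. A *pure Nash equilibrium* (PNE) is a choice of strategies from which nobody gains by deviating alone.

When $G$ has small treewidth, a PNE can be found by dynamic programming [2, 4]. The classical tables record the strategies of the players in a bag and of all their out-neighbors, so each member of a bag costs up to $\Delta+1$ in the exponent. Lampis and Lu [7] recently showed that about a third of this cost can be saved on tree decompositions, and about half on path decompositions.

**Our results.** We give a simpler proof of their main theorem.

**Theorem 1** ([7, Theorem 1]). *Let $\mathcal G$ be a graphical game with at most $\alpha$ strategies per player and out-degrees at most $\Delta$. One can decide whether $\mathcal G$ has a PNE*

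1. *in time $\alpha^{\lfloor 2\Delta/3+1\rfloor w}\,|\mathcal G|^{O(1)}$, given a tree decomposition of width $w$;*
2. *in time $\alpha^{\lfloor \Delta/2+1\rfloor w}\,|\mathcal G|^{O(1)}$, given a path decomposition of width $w$;*
3. *in time $\alpha^{w}\,|\mathcal G|^{O(1)}$, given a vertex ordering of cutwidth $w$.*

The hardness results and tightness examples of [7] are separate statements, which we neither use nor reprove.

**Techniques.** As in [7], we work with the *co-neighbor graph* $G^{\mathsf{co}}$, in which every closed out-neighborhood of $G$ is made a clique. The difficulty of Theorem 1 lies in the following bounds, which we also prove in full.

**Theorem 2** ([7, Theorem 3]). *Every digraph $G$ with out-degrees at most $\Delta$ satisfies*

1. $\mathrm{tw}(G^{\mathsf{co}})\le \lfloor 2\Delta/3+1\rfloor\,\mathrm{tw}(G)+2\lfloor 2\Delta/3\rfloor$;
2. $\mathrm{pw}(G^{\mathsf{co}})\le \lfloor \Delta/2+1\rfloor\,\mathrm{pw}(G)+2\lfloor \Delta/2\rfloor$;
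3. $\mathrm{pw}(G^{\mathsf{co}})\le \mathrm{ctw}(G)+\Delta$.

*In each case, a decomposition or ordering of $G$ of any width can be converted in polynomial time into a decomposition of $G^{\mathsf{co}}$ that obeys the corresponding bound.*

If an undirected graph is viewed as having arcs in both directions, then $G^{\mathsf{co}}=G^2$. So items 1 and 2 also bound the width of graph squares.

The proof in [7] traverses a nice decomposition and updates the new bags by separate rules at introduce, forget and join nodes. It tracks the present and future neighbors of each vertex, together with a status that changes along the way. It then needs invariants for the intermediate bags and an argument that no vertex is forgotten twice. This is done for paths and again for trees, and a third construction handles cutwidth.

We define all bags at once, by formula (1) below. There are no update rules or invariants, and validity takes two sentences. To bound the width, we charge each vertex added to a bag to the tail of an arc that brought it there. That tail always belongs to the original bag. The coefficients $1/2$ and $2/3$ both appear as $d/(d+1)$, where $d$ bounds the number of children of a node.

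**Other related work.** Harvey and Wood [5] decompose a line graph by giving each vertex a *base node* in a tree and routing each edge between the base nodes of its ends. They obtain the leading coefficients $2/3$ and $1/2$ for line graphs, with an extra term quadratic in the width [5, Theorem 1.3]. Liu and Lu [8, Theorem 1.4] extend the treewidth bound to linear hypergraphs. We take from this line of work the idea of routing between private, balanced base nodes.

These results do not give Theorem 2. The bound of [8] is in terms of the treewidth of the intersection graph of the hyperedges, and for the closed neighborhoods of a graph $G$ that intersection graph is $G^2$ itself.

The node $t_u$ chosen in Lemma 4 is essentially the "switching leaf" of [7], and the final dynamic program is the standard one for constraint satisfaction [3]. Our contribution is the direct definition of the bags of $G^{\mathsf{co}}$ and the count that recovers the exact bounds from it.

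**Paper organization.** Section 2 fixes notation. Section 3.1 proves Theorem 2, Section 3.2 proves Theorem 1, and Section 4 concludes.

## 2 Preliminaries

Let $N^+(u)$ be the set of out-neighbors of $u$, and let $N^+[u]=N^+(u)\cup\{u\}$. Two distinct vertices are adjacent in $G^{\mathsf{co}}$ when some set $N^+[u]$ contains both. We assume $\Delta\ge1$, since both theorems are trivial when there are no arcs.

In a graphical game $\mathcal G$ on $G$, each player $u$ has a nonempty set of strategies and a payoff table $M_u$, with one entry for each joint strategy of $N^+[u]$. The tables are part of the input, whose size is $|\mathcal G|$. Player $u$ is *stable* under a joint strategy if changing only her own strategy cannot raise her payoff. A PNE is a joint strategy under which all players are stable.

A *tree decomposition* $(T,X)$ of a graph or digraph assigns a bag $X_t$ of vertices to each node $t$ of a tree $T$, so that:

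- for each vertex $v$, the set $T_v=\{t: v\in X_t\}$ forms a nonempty subtree;
- $T_u$ meets $T_v$ whenever an edge or arc joins $u$ and $v$.

Its *width* is $\max_t|X_t|-1$, and it is a *path decomposition* if $T$ is a path. As usual [1], input decompositions are assumed to have polynomially many nodes.

A decomposition is *$d$-ary* if $T$ is rooted and every node has at most $d$ children. The $1$-ary decompositions are the path decompositions rooted at an end. Any tree decomposition can be made $2$-ary without changing its width: replace each node with more than two children by a path of copies, and attach one child to each copy.

The *cutwidth* of an ordering $v_1,\dots,v_n$ is the maximum, over $i$, of the number of arcs with exactly one end in $\{v_1,\dots,v_i\}$. As in [7], two opposite arcs are counted separately. The parameters $\mathrm{tw}$, $\mathrm{pw}$ and $\mathrm{ctw}$ are the minimum widths of the three kinds.

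## 3 On the width of co-neighbor graphs

### 3.1 Upper bounds

A decomposition of $G^{\mathsf{co}}$ must gather each set $N^+[u]$ in one bag. We choose these meeting places first and let them determine the bags.

Let $T$ be any tree, and give each vertex $u$ of $G$ a *base node* $b(u)\in V(T)$. Let $P_{uv}$ be the path in $T$ from $b(u)$ to $b(v)$, ends included. For each node $t$, define

$$
Y_t=\{\,v : t\in P_{uv}\text{ for some } u \text{ with } v\in N^+[u]\,\}. \tag{1}
$$

**Lemma 3.** *For every choice of $T$ and $b$, the pair $(T,Y)$ is a tree decomposition of $G^{\mathsf{co}}$, and $N^+[u]\subseteq Y_{b(u)}$ for all $u$.*

*Proof.* The nodes whose bags contain $v$ form a union of paths that all end at $b(v)$, one of which is $P_{vv}$, so they form a nonempty subtree. Every path $P_{uv}$ starts at $b(u)$, so $Y_{b(u)}$ contains $N^+[u]$, and these bags cover all edges of $G^{\mathsf{co}}$. ∎

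It remains to choose the base nodes well. Given a decomposition of $G$, we place $b(u)$ so that few out-neighbors of $u$ lie entirely on either side of it. Fix an integer $d\ge1$ and put

$$
r=\left\lfloor \frac{d\Delta}{d+1}\right\rfloor .
$$

Since $d\Delta<(d+1)(r+1)$, we have $d(\Delta-r-1)\le r$.

**Lemma 4.** *A $d$-ary decomposition of $G$ can be turned in polynomial time into a $d$-ary decomposition $(T,X)$ of the same width that has distinct nodes $b(u)\in T_u$, $u\in V(G)$, with the following property. The forest $T-b(u)$ has at most two components, and each of them contains $T_v$ for at most $r$ vertices $v\in N^+(u)$.*

*Proof.* Say that a node *sees* $v$ if $v$ is in its bag or in the bag of a descendant. In the given decomposition, the top node of $T_u$ sees all of $N^+(u)$. We may therefore choose a deepest node $t_u\in T_u$ that sees all but at most $r$ vertices of $N^+(u)$. The out-neighbors $v$ of $u$ outside $X_{t_u}$ are of two kinds.

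- *Those that $t_u$ does not see.* There are at most $r$ of them.
- *Those that $t_u$ sees.* Here $T_v$ lies in the subtree rooted at a child $s$ of $t_u$. As $T_u$ contains $t_u$ and meets $T_v$, it contains $s$. By the choice of $t_u$, such a child fails to see at least $r+1$ vertices of $N^+(u)$, so it sees at most $\Delta-r-1$. Hence there are at most $d(\Delta-r-1)\le r$ vertices of this kind.

After choosing all the nodes $t_u$, insert for each $u$ in turn a new node $b(u)$ with bag $X_{t_u}$ directly above $t_u$. The new node subdivides the edge to the parent, or becomes the root if there is no parent. The result is a $d$-ary decomposition of the same width. In it, $b(u)$ has exactly one child, has the same bag as $t_u$, and sees the same vertices. So if $v\in N^+(u)$ and $T_v$ avoids $b(u)$, then $T_v$ lies on the parent's side of $b(u)$ when $v$ is of the first kind, and on the child's side when $v$ is of the second. ∎

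**Theorem 5.** *From a $d$-ary decomposition of $G$ of width $w$, one can compute in polynomial time a $d$-ary decomposition of $G^{\mathsf{co}}$ of the form (1) in which every bag consists of at most $2r+1$ vertices of one set $N^+[u]$ and at most $(r+1)w$ further vertices.*

*Proof.* Take $(T,X)$ and $b$ from Lemma 4, and define $Y$ by (1). The subtrees $T_v$ below refer to $X$. Fix a node $t$ and put

$$
C_u=\{\,v\in N^+(u)\setminus X_t : t\in P_{uv}\,\}.
$$

The one-node path $P_{vv}$ lies in $T_v$, so $Y_t\subseteq X_t\cup\bigcup_u C_u$.

Let $v\in C_u$. The path $P_{uv}$ lies in the subtree $T_u\cup T_v$, and $t\notin T_v$. Therefore $u\in X_t$, and

$$
Y_t\subseteq\bigcup_{u\in X_t}\bigl(\{u\}\cup C_u\bigr). \tag{2}
$$

Moreover $b(u)\notin T_v$, since otherwise $T_v$ would contain both ends of $P_{uv}$ and hence $t$. Thus $T_v$ lies in one component of $T-b(u)$, and Lemma 4 applies.

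- If $t\ne b(u)$, that component is the one containing $t$, because the part of $P_{uv}$ from $t$ to $b(v)$ avoids $b(u)$. So $|C_u|\le r$.
- If $t=b(u)$, there are at most two possible components. So $|C_u|\le 2r$.

Base nodes are distinct, so the second case occurs for at most one $u$. Hence (2) is a union of at most $w+1$ sets, all of size at most $r+1$ except possibly one of size at most $2r+1$. Each of them lies in a closed out-neighborhood, and the theorem follows. ∎

For cutwidth, the ordering itself supplies the base nodes.

**Theorem 6.** *From an ordering of $G$ of cutwidth $w$, one can compute in polynomial time a path decomposition of $G^{\mathsf{co}}$ of the form (1) in which every bag consists of one set $N^+[u]$ and at most $w$ further vertices.*

*Proof.* Let $v_1,\dots,v_n$ be the ordering, let $T$ be the path $1,\dots,n$, and put $b(v_i)=i$. By (1), a vertex of $Y_i\setminus N^+[v_i]$ is the head of an arc with one end before $v_i$ and the other after it. There are at most $w$ such arcs. ∎

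*Proof of Theorem 2.* Theorem 5 gives width at most $(r+1)w+2r$. For $d=2$ we have $r=\lfloor 2\Delta/3\rfloor$, which proves item 1. For $d=1$ we have $r=\lfloor\Delta/2\rfloor$ and the output is a path decomposition, which proves item 2. Theorem 6 gives width at most $w+\Delta$, which proves item 3. ∎

Since $|N^+[u]|\le\Delta+1$, Theorem 5 also shows that the additive term in item 1 can be replaced by $\Delta$.

### 3.2 Algorithmic implications

The additive terms of Theorem 2 do not appear in the exponents of Theorem 1. In each bag they come from a single closed out-neighborhood, whose joint strategies are already listed in the input.

*Proof of Theorem 1.* Compute $(T,Y)$ and $b$ by Theorem 5 with $d=2$, by Theorem 5 with $d=1$, or by Theorem 6, and root $T$. Let $k$ be $\lfloor 2\Delta/3+1\rfloor w$, $\lfloor \Delta/2+1\rfloor w$ or $w$, respectively. Every bag has at most $k$ players outside some set $N^+[u]$, and the joint strategies of $N^+[u]$ index the table $M_u$. Every bag therefore has at most $\alpha^k|\mathcal G|$ joint strategies.

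Working up from the leaves, call a joint strategy $\sigma$ of $Y_t$ *good* if

- every player $u$ with $b(u)=t$ is stable under $\sigma$, which is meaningful because $N^+[u]\subseteq Y_t$; and
- for each child $s$ of $t$, some good joint strategy of $Y_s$ agrees with $\sigma$ on $Y_s\cap Y_t$.

By induction, the restrictions of a PNE to the bags are all good. Conversely, suppose that the root bag has a good joint strategy. Going down the tree, choose at each node a good joint strategy that agrees with the one chosen at its parent. The bags containing any one player form a nonempty subtree, so these choices define a single joint strategy of all players. It is a PNE, because each player is checked at her base node.

To compute the good joint strategies at $t$, first mark, for each child $s$, the restrictions of its good joint strategies in an array indexed by the joint strategies of $Y_s\cap Y_t$. Each $\sigma$ can then be tested in polynomial time. The total running time is $\alpha^k|\mathcal G|^{O(1)}$. ∎

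## 4 Conclusion

The three width bounds of Lampis and Lu, and with them the three algorithms, follow from construction (1) with different base nodes. Trees and paths differ only in the inequality $d(\Delta-r-1)\le r$, which accounts for the gap between $2/3$ and $1/2$. Lampis and Lu show that this gap is unavoidable for the width of $G^{\mathsf{co}}$. Our argument does not address their question of whether it is also unavoidable for algorithms.
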